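\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{informaltheorem}[1]
{\par\medskip\noindent\textbf{Theorem~\ref{#1} (Informal).}\ \itshape}
{\par\medskip}
\newcommand{\bp}{\operatorname{bp}}

\title{Weighted Bipartite Edge Coloring\\ within One Color of the Chung--Ross Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weighted edge coloring of bipartite multigraphs: edges have weights in $(0,1]$, and the edges of one color may have total weight at most~$1$ at each vertex.
In 1991, Chung and Ross conjectured that $2n-1$ colors suffice whenever the edges at each vertex fit into $n$ unit bins.
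The best bound known to hold for every~$n$ is $\lceil 2.2223n\rceil$, due to Khan and Singh (\emph{FSTTCS}, 2015).
Gajjala and Khan recently proved the conjecture for sufficiently large~$n$, but their asymptotic bound does not decide whether the factor~$2$ is valid for all instances.

We show that it is.
For every $n$ and arbitrary weights, $2n$ colors suffice, and a deterministic polynomial-time algorithm finds them without knowing the bin packings.
This gives an absolute $2$-approximation for the problem.

Our general bound is one color short of the conjecture, which remains open in its exact form.
We save the last color, again for every~$n$, when no weight lies in $(\frac1{2n},\frac12]$ and when no weight lies in $(\frac14,1)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Weighted bipartite edge coloring is a common generalization of bin packing and bipartite edge coloring.
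Given a bipartite multigraph $G=(V,E)$ with edge weights $w_e\in(0,1]$, one seeks a \emph{proper weighted coloring} with few colors: at every vertex, the incident edges of each color must have total weight at most~$1$.
Such a coloring packs the edges at each vertex into unit bins.
Hence, it needs at least $\bp(G)$ colors, where $\bp(G)$ is the least~$n$ such that the edges at each single vertex fit into $n$ unit bins.
For unit weights, K\H{o}nig's theorem~\cite{Konig} shows that this lower bound is attained.
For general weights it is not~\cite{NV}, and Chung and Ross~\cite{CR} conjectured that $2\bp(G)-1$ colors are always enough.

The conjecture comes from the design of three-stage Clos networks.
Vertices are input and output switches, bins are their $n$ external links, edges are unsplittable connections, and colors are middle switches.
The number of colors is then the number of middle switches that lets the network carry every admissible set of connections.

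After a long sequence of bounds with leading coefficient above~$2$, Gajjala and Khan~\cite{GK} recently showed that $(1.62+o(1))\bp(G)$ colors suffice.
This proves the conjecture once $\bp(G)$ exceeds a sufficiently large constant.
A network, however, is built for one particular~$n$, and the best bound known for every $n$ is still $\lceil2.2223n\rceil$~\cite{KS}.
The question of this paper is whether the factor~$2$ predicted by Chung and Ross holds without any error term.

\subsection{Our contributions}
We answer this question affirmatively.
Table~\ref{tab:results} compares our guarantees with the earlier ones.

\paragraph*{Arbitrary weights.}
Our main result is proved in Section~\ref{sec:general}.
Its starting point is the slot decomposition with which Bruchhold et al.~\cite{BMTWXZ} turn aggregate machine loads into individual schedules.
One sorts the items at each machine, cuts the list into slots, and applies K\H{o}nig's theorem, so that each item can be charged to larger items of the preceding slot.
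In Section~\ref{subsec:warmup}, we recall why this does not directly give a weighted coloring when some weights exceed~$\frac12$.

We therefore use slots to assign \emph{priorities} instead of colors.
After coloring a bounded-degree skeleton as in~\cite{FS,KS}, we apply the decomposition with slots of size two (Section~\ref{subsec:priorities}).
Every remaining edge becomes \emph{early} at one endpoint and \emph{late} at the other.
A vertex prefers its early edges from heaviest to lightest, and then its late edges from lightest to heaviest.
In Section~\ref{subsec:rounds}, we fill the colors one at a time with stable sets, in the spirit of Galvin~\cite{Galvin}.
The difficulty is that a vertex stops accepting at the first offered edge that does not fit, so a heavy edge can shut out a light one from a color that has plenty of room.
In Section~\ref{subsec:charging}, we charge this unused room to the slot mates of the accepted edges.
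The order of the late edges ensures that no mate is counted twice.

\begin{informaltheorem}{thm:main}
Every weighted bipartite multigraph $G$ can be colored with $2\bp(G)$ colors, in deterministic polynomial time.
\end{informaltheorem}

This improves on $\lceil2.2223n\rceil$ for every $n$, and to our knowledge it is the first absolute $2$-approximation for the problem.
We stress two limitations.
The theorem misses the conjectured value $2n-1$ by one.
Moreover, better bounds are known for $n\le2$~\cite{NV} and for sufficiently large~$n$~\cite{GK}.

\paragraph*{Saving the last color.}
In Section~\ref{sec:exact}, we prove the exact conjecture for two kinds of traffic that mix large and small connections.
In the first, the large weights are arbitrary and may share their bins with small edges.
Here each color gives top priority to one bin of the local packing.

\begin{informaltheorem}{thm:tiny}
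If $\bp(G)\le n$ and no weight lies in $(\frac1{2n},\frac12]$, then $2n-1$ colors suffice.
\end{informaltheorem}

In the second, the large edges fill a whole bin, but the bound on the small weights is independent of~$n$.
Here we round a fractional skeleton that is proportional to the weights.

\begin{informaltheorem}{thm:quarter}
If $\bp(G)\le n$ and no weight lies in $(\frac14,1)$, then $2n-1$ colors suffice.
\end{informaltheorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Weights} & \textbf{Number of colors} & \textbf{Range} & \\
\midrule
$(0,1]$ & $\lceil2.2223n\rceil$ & every $n$ & \cite{KS}\\
$(0,1]$ & $(1.62+o(1))n$ & $n\to\infty$ & \cite{GK}\\
\midrule
$(0,1]$ & $2n$ & every $n$ & (Theorem~\ref{thm:main})\\
$(0,\frac1{2n}]\cup(\frac12,1]$ & $2n-1$ & every $n$ & (Theorem~\ref{thm:tiny})\\
$(0,\frac14]\cup\{1\}$ & $2n-1$ & every $n$ & (Theorem~\ref{thm:quarter})\\
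\bottomrule
\end{tabular}
\caption{Upper bounds for bipartite multigraphs with $\bp(G)\le n$.}
\label{tab:results}
\end{table}

\subsection{Related work}
Multirate Clos networks go back to Melen and Turner~\cite{MT}.
They already split a switch into groups of connections sorted by weight and applied K\H{o}nig's theorem.
Thus, the slot decomposition has a history in this setting that is independent of the scheduling literature, where Bruchhold et al.~\cite{BMTWXZ} derive it from the rounding of Shmoys and Tardos~\cite{ST}.
Ferreira et al.~\cite{FASDS} combine it with a greedy phase for the related problem of minimizing the load with exactly $n$ colors.

For $n=\bp(G)$, Du et al.~\cite{DGHK} proved the upper bound $\frac{41}{16}n+O(1)$.
Ngo and Vu~\cite{NV} confirmed the conjecture for $n=2$ and gave the lower bound $\lceil 5n/4\rceil$.
In terms of the maximum weighted degree $\Delta_w\le n$, Correa and Goemans~\cite{CG} obtained $2.557\Delta_w+o(\Delta_w)$ colors, and Feige and Singh~\cite{FS} obtained $\lceil2.25\Delta_w\rceil$.
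Khan and Singh~\cite{KS} refined the latter approach to $\lceil2.2223n\rceil$.
Gajjala and Khan~\cite{GK} proved the asymptotic bounds $(2+o(1))\Delta_w$ and $(1.62+o(1))n$ by probabilistic rounding and hypergraph matching.
They also raised the lower bound to $4n/3$ and refuted the exact weighted-degree variant of the conjecture proposed in~\cite{FS}.

Two further ingredients of our algorithm are known.
The greedy skeleton is taken from~\cite{FS,KS}, and its edges are also used as witnesses for the load of each color in~\cite{GK}.
Coloring by successive stable sets, with opposite preferences on the two sides, is Galvin's method for list edge coloring~\cite{Galvin}.
We construct these sets by the monotone fixed-point form of deferred acceptance~\cite{GS,Fleiner}.
Our contribution in Section~\ref{sec:general} is the priority order and the charging argument that make this method work with weights.

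\section{Preliminaries}
\label{sec:preliminaries}
Let $G=(V,E)$ be a bipartite multigraph with sides $V_1$ and~$V_2$.
We write $\delta(v)$ for the set of edges at~$v$, $w(S)$ for the total weight of an edge set~$S$, and $[k]=\{1,\dots,k\}$.
In a partial coloring, the \emph{load} of color~$c$ at~$v$ is the total weight of the edges of color~$c$ in~$\delta(v)$.
For algorithmic statements, the weights are rational.

We fix a linear order $\prec$ on $E$ from heaviest to lightest, breaking ties arbitrarily.
Thus, $e\prec f$ implies $w_e\ge w_f$.
Given $H\subseteq E$ and an integer $s\ge1$, we list $\delta(v)\cap H$ in this order and cut the list into consecutive \emph{slots of size~$s$}.
Only the last slot at~$v$ may have fewer than $s$ edges.

\begin{lemma}[Slot coloring~\cite{MT,BMTWXZ}]
\label{lem:slots}
One can label the edges of $H$ with numbers from $[s]$ in polynomial time such that the edges of each slot receive distinct labels.
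\end{lemma}
\begin{proof}
Replace every vertex by one copy per slot.
The result is a bipartite multigraph of maximum degree at most~$s$.
By K\H{o}nig's theorem, its edges split into $s$ matchings, which can be found in polynomial time~\cite{Konig,Schrijver}.
\end{proof}

\paragraph*{The local packings.}
Throughout, $n$ is a positive integer with $\bp(G)\le n$.
At each vertex~$v$ we fix a packing of $\delta(v)$ into $n$ unit bins, some of which may be empty.
In particular, $w(\delta(v))\le n$.
Except in Section~\ref{subsec:tiny}, these packings appear only in the analysis.

\section{Arbitrary weights}
\label{sec:general}
In this section, we prove our main theorem.
Section~\ref{subsec:warmup} shows what slots achieve on their own.
We state the theorem in Section~\ref{subsec:main}, describe the algorithm in Sections~\ref{subsec:priorities} and~\ref{subsec:rounds}, and analyze it in Sections~\ref{subsec:charging} and~\ref{subsec:proof}.

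\subsection{Warm-up: slot labels as colors}
\label{subsec:warmup}
Apply Lemma~\ref{lem:slots} with $H=E$ and $s=k$, and read the labels as colors.
Fix a vertex~$v$ and a color, and let $p_i$ be the weight of this color in the $i$-th slot at~$v$, or $0$ if there is no such edge.
The $i$-th slot has weight at least $p_i+(k-1)p_{i+1}$.
Summing over the slots gives the averaging bound of~\cite{BMTWXZ},
\[
  \sum_i p_i\;\le\;\frac{n}{k}+\Bigl(1-\frac1k\Bigr)p_1 \enspace .
\]
For $k=2n-1$ and $p_1\le\frac12$, the right-hand side is at most~$1$.
This recovers the known fact that the conjecture holds when all weights are at most~$\frac12$.

For general weights, no choice of $k$ helps.
An edge of weight~$1$ shares its color with one edge from every later full slot, however light these edges are.

\subsection{A coloring with \texorpdfstring{$2n$}{2n} colors}
\label{subsec:main}

\begin{theorem}[$2n$ colors suffice]
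\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a bipartite multigraph~$G$ with weights in $(0,1]$, computes a proper weighted coloring with at most $2\bp(G)$ colors.
\end{theorem}

Since every proper weighted coloring needs at least $\bp(G)$ colors, we obtain the following.

\begin{corollary}
Weighted bipartite edge coloring has a deterministic polynomial-time algorithm with absolute approximation ratio~$2$.
\end{corollary}

For the rest of Section~\ref{sec:general}, let $k=2n$.
We proceed in three steps.
First, we color a skeleton and assign priorities to the other edges.
Second, we extend each color class by a stable set.
Finally, we show that the two endpoints of an edge cannot together block all $k$ colors.

\subsection{The skeleton and the priorities}
\label{subsec:priorities}
Start with $F=\emptyset$ and scan the edges in the order~$\prec$.
Add an edge to~$F$ if both of its endpoints currently have fewer than $k$ edges in~$F$.
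We call $F$ the \emph{skeleton}.
By K\H{o}nig's theorem, we can color it with the colors in~$[k]$ so that every color class is a matching.
The edges of $H=E\setminus F$ are \emph{residual}.

\begin{lemma}[Owners]
\label{lem:owner}
Every residual edge~$e$ has an endpoint at which each of the $k$ colors appears on a skeleton edge of weight at least~$w_e$.
Moreover, $w_e\le\frac13$.
\end{lemma}
\begin{proof}
When $e$ was scanned, one endpoint already had $k$ skeleton edges.
They have weight at least~$w_e$ and receive distinct colors.
Together with~$e$, they are $2n+1$ edges packed into $n$ bins.
Some bin contains three of them, so $3w_e\le1$.
\end{proof}

We fix one such endpoint and call it the \emph{owner} of~$e$.

Next, apply Lemma~\ref{lem:slots} to $H$ with $s=2$.
An edge with label $i\in\{1,2\}$ is \emph{early} at its endpoint in~$V_i$ and \emph{late} at its other endpoint.
A full slot at~$v$ thus consists of one early edge~$a$ and one late edge, which we call the \emph{mate} $m_v(a)$.
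The \emph{priority order} $\lhd_v$ on $\delta(v)\cap H$ lists
\begin{enumerate}
\item first the edges that are early at $v$, in the order $\prec$ (heaviest first), and
\item then the edges that are late at $v$, in the reverse of $\prec$ (lightest first).
\end{enumerate}

\begin{lemma}[Mates]
\label{lem:mates}
Let $a\lhd_v f$ be two edges that are early at~$v$.
Then $a$ has a mate at~$v$, and this mate has weight at least~$w_f$.
Distinct early edges have distinct mates.
\end{lemma}
\begin{proof}
A slot contains at most one early edge, so the slot of~$a$ comes strictly before the slot of~$f$.
It is therefore full, and both of its edges have weight at least~$w_f$.
The last claim holds because the slots at~$v$ are disjoint.
\end{proof}

\subsection{Filling the colors with stable sets}
\label{subsec:rounds}
The next lemma holds for arbitrary priority orders, and we reuse it in Section~\ref{subsec:tiny}.
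We write $f\unlhd_v e$ if $f\lhd_v e$ or $f=e$.

\begin{lemma}[Stable sets]
\label{lem:stable}
Let $U\subseteq E$.
For every vertex~$v$, let $b_v\ge0$ be a capacity and let $\lhd_v$ be a linear order on $\delta(v)\cap U$.
One can compute in polynomial time a set $A\subseteq U$ with the following properties.
\begin{enumerate}
\item[(i)] $w(A\cap\delta(v))\le b_v$ for every vertex $v$.
\item[(ii)] Every $e\in U\setminus A$ has an endpoint~$v$ and an edge $f\in\delta(v)\cap U$ with $f\unlhd_v e$ such that all edges of $A\cap\delta(v)$ strictly precede~$f$ in~$\lhd_v$, and $w(A\cap\delta(v))+w_f>b_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X\subseteq U$ and $i\in\{1,2\}$, let $\rho_i(X)$ be the set of edges $e\in X$ whose endpoint $v\in V_i$ satisfies
\[
  w\bigl(\{f\in X\cap\delta(v)\mid f\unlhd_v e\}\bigr)\;>\;b_v \enspace .
\]
At each $v\in V_i$, the set $X\setminus\rho_i(X)$ is the longest prefix of $X\cap\delta(v)$ of weight at most~$b_v$.
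Both maps $\rho_i$ are monotone under inclusion, and hence so is
$D\mapsto\rho_2\bigl(U\setminus\rho_1(U\setminus D)\bigr)$.
Iterating this map from the empty set reaches a fixed point~$D$ after at most $|U|$ steps.

Let $X_1=U\setminus D$ and $X_2=U\setminus\rho_1(X_1)$.
Then $D=\rho_2(X_2)\subseteq X_2$, so $X_1\cup X_2=U$.
We set
\[
  A\;=\;X_1\cap X_2\;=\;X_1\setminus\rho_1(X_1)\;=\;X_2\setminus\rho_2(X_2)\enspace .
\]
The last two expressions give~(i).
For~(ii), choose $i$ with $e\in X_i$, and let $v$ be the endpoint of~$e$ in~$V_i$.
The set $A\cap\delta(v)$ is the longest prefix of $X_i\cap\delta(v)$ of weight at most~$b_v$, and it does not contain~$e$.
The first edge after this prefix is the required edge~$f$.
\end{proof}

The algorithm now runs one round for each color $c=1,\dots,k$.
Let $F_c(v)$ be the set of skeleton edges of color~$c$ at~$v$, which has at most one element, and let $b_{v,c}=1-w(F_c(v))$.
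Let $U_c$ be the set of still uncolored edges $e=uv$ with $w_e\le\min\{b_{u,c},b_{v,c}\}$.
We apply Lemma~\ref{lem:stable} to $U_c$, with the capacities $b_{v,c}$ and the priority orders from Section~\ref{subsec:priorities}, and give color~$c$ to the resulting set~$A_c$.
We write $A_c(v)=A_c\cap\delta(v)$.
By property~(i), no load exceeds~$1$.

\subsection{Charging the blocked colors}
\label{subsec:charging}
Suppose that an edge~$e$ is uncolored after all $k$ rounds.
For every color~$c$, some endpoint~$v$ of~$e$ then \emph{blocks} $c$ in one of two ways.
\begin{itemize}
\item If $e\notin U_c$, then some endpoint $v$ has $w(F_c(v))>1-w_e$.
We say that $v$ blocks~$c$ \emph{directly}.
\item If $e\in U_c$, then Lemma~\ref{lem:stable}(ii) gives an endpoint~$v$ and an edge $f_c\in U_c$ with $f_c\unlhd_v e$.
All edges of $A_c(v)$ precede $f_c$ in $\lhd_v$, and
\begin{equation}
\label{eq:overflow}
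  w(F_c(v))+w(A_c(v))+w_{f_c}\;>\;1 \enspace .
\end{equation}
We say that $v$ blocks $c$ \emph{through~$f_c$}.
Since $f_c\in U_c$, we have $w_{f_c}\le b_{v,c}$, and therefore $A_c(v)\ne\emptyset$.
\end{itemize}
Assign every color to exactly one endpoint that blocks it.
Let $C_v$ be the set of colors assigned to the endpoint~$v$, and let $r_v=|C_v|$.

If $v$ is the owner of~$e$, let $Z_v$ be the set of its skeleton edges with colors outside~$C_v$.
Otherwise, let $Z_v=\emptyset$.
By Lemma~\ref{lem:owner}, every edge of $Z_v$ has weight at least~$w_e$, and $|Z_v|=k-r_v$ at the owner.
The next two lemmas bound $r_v$ by finding disjoint edge sets of large weight in~$\delta(v)$.

\begin{lemma}[Early endpoint]
\label{lem:early}
If $e$ is early at $v$, then $r_v+w_e+w(Z_v)\le n$.
\end{lemma}
\begin{proof}
Let $t$ be the number of colors in $C_v$ that $v$ blocks directly.
Their skeleton edges at~$v$ have weight greater than $1-w_e\ge\frac23$.
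They occupy $t$ distinct bins, and these bins contain no other edge of weight at least~$w_e$.
Consequently, all other edges of weight at least~$w_e$ at~$v$ have total weight at most $n-t$.

Now let $c\in C_v$ be blocked through~$f_c$.
Since $e$ is early and $f_c\unlhd_v e$, the edge $f_c$ and all edges of $A_c(v)$ are early at~$v$ and have weight at least~$w_e$.
By Lemma~\ref{lem:mates}, each edge of $A_c(v)$ has a mate of weight at least $w_{f_c}\ge w_e$.
Let $S_c$ consist of the edges of $A_c(v)$, their mates, and the edge of $F_c(v)$ if it exists and has weight at least~$w_e$.

We claim that $w(S_c)>1$.
If $F_c(v)\subseteq S_c$, this follows from~\eqref{eq:overflow}, because $S_c$ contains at least one mate.
Otherwise, $w(F_c(v))<w_e\le\frac13$.
Residual edges have weight at most~$\frac13$, so~\eqref{eq:overflow} forces $|A_c(v)|\ge2$.
Then $S_c$ contains two mates, of total weight at least $w_{f_c}+w_e>w_{f_c}+w(F_c(v))$.
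The claim again follows from~\eqref{eq:overflow}.

The $r_v-t$ sets $S_c$ are pairwise disjoint.
Indeed, the skeleton edges and early edges of $S_c$ have color~$c$, and its late edges are the mates of its early edges.
These sets avoid $Z_v$, whose edges are skeleton edges of other colors.
They also avoid~$e$, which is early and uncolored.
All edges of the sets $S_c$, $Z_v$, and $\{e\}$ have weight at least~$w_e$ and differ from the $t$ edges considered first.
Hence $(r_v-t)+w_e+w(Z_v)\le n-t$.
\end{proof}

\begin{lemma}[Late endpoint]
\label{lem:late}
If $e$ is late at $v$, then $r_v(1-w_e)+w_e+w(Z_v)\le n$.
\end{lemma}
\begin{proof}
For each $c\in C_v$, we define a set $S_c\subseteq\delta(v)$ with $w(S_c)>1-w_e$.
\begin{itemize}
\item If $c$ is blocked directly, let $S_c=F_c(v)$.
\item If $c$ is blocked through $f_c$ and $w_{f_c}\le w_e$, let $S_c=F_c(v)\cup A_c(v)$.
The weight bound follows from~\eqref{eq:overflow}.
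\item If $c$ is blocked through $f_c$ and $w_{f_c}>w_e$, then $f_c$ is early at~$v$, because no late edge before~$e$ in $\lhd_v$ is heavier than~$e$.
Choose any $a_c\in A_c(v)$.
It precedes $f_c$, so it is early as well.
Let $S_c=F_c(v)\cup A_c(v)\cup\{m_v(a_c)\}$.
The mate is late, so it does not belong to $A_c(v)$, and by Lemma~\ref{lem:mates} its weight is at least~$w_{f_c}$.
Thus $w(S_c)>1$ by~\eqref{eq:overflow}.
\end{itemize}
It remains to check disjointness.
The sets $F_c(v)$ and $A_c(v)$ are disjoint for different colors.
All edges of the sets $A_c(v)$ used above come strictly \emph{before}~$e$ in~$\lhd_v$.
The mates used in the third case are distinct, late, and heavier than~$e$, so they come strictly \emph{after}~$e$.
Therefore, the sets $S_c$, $Z_v$, and $\{e\}$ are pairwise disjoint.
Their total weight is at most $w(\delta(v))\le n$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}
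\label{subsec:proof}
\begin{proof}
We first show that the algorithm colors every edge when $n\ge\bp(G)$.
Suppose that $e=uv$ stays uncolored, and let $u$ be its owner.
Then $r_u+r_v=2n$ and $w(Z_u)\ge r_vw_e$.

If $e$ is early at~$u$, then it is late at~$v$.
Lemmas~\ref{lem:early} and~\ref{lem:late} give
\[
  r_u+w_e+r_vw_e\;\le\;n
  \qquad\text{and}\qquad
  r_v(1-w_e)+w_e\;\le\;n \enspace .
\]
Adding these inequalities yields $2n+2w_e\le2n$, a contradiction.

If $e$ is late at~$u$, then it is early at~$v$.
Lemma~\ref{lem:early} gives $r_v<n$, and thus $r_u>n$.
Since $1-2w_e>0$, Lemma~\ref{lem:late} at~$u$ implies
\[
  n\;\ge\;r_u(1-w_e)+w_e+(2n-r_u)w_e
  \;=\;r_u(1-2w_e)+(2n+1)w_e
  \;>\;n+w_e \enspace ,
\]
which is again a contradiction.

The algorithm does not need to know $\bp(G)$.
For any~$n$, it computes a partial coloring with $2n$ colors and loads at most~$1$, using two bipartite edge colorings and $2n$ applications of Lemma~\ref{lem:stable}.
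We run it for $n=1,2,\dots$ and return the first coloring that is complete.
This happens at the latest for $n=\bp(G)\le|E|$, so the total run time is polynomial.
\end{proof}

\section{Saving the last color}
\label{sec:exact}
With $2n-1$ colors, the first case of the preceding proof only gives $2n-1+2w_e\le2n$, which is no contradiction.
In this section, we set $k=2n-1$ and aim for a symmetric guarantee instead: each endpoint excludes an edge from at most $n-1$ colors.
We obtain it from the local packings in Section~\ref{subsec:tiny}, and from a different skeleton in Section~\ref{subsec:quarter}.

\subsection{Heavy edges and very small edges}
\label{subsec:tiny}

\begin{theorem}[Heavy and very small edges]
\label{thm:tiny}
Let $G$ be a bipartite multigraph with $\bp(G)\le n$ and all weights in $(0,\frac1{2n}]\cup(\frac12,1]$.
Then $G$ has a proper weighted coloring with $2n-1$ colors.
Given the local packings, it can be computed in polynomial time.
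\end{theorem}
\begin{proof}
Call an edge \emph{heavy} if its weight exceeds~$\frac12$.
Every vertex has at most $n\le k$ heavy edges, so we can color them with matchings as color classes.
For $c=1,\dots,k$, we then apply Lemma~\ref{lem:stable} to all uncolored edges and give color~$c$ to the resulting set.
The capacity of a vertex is $1$ minus its current load in color~$c$.

It remains to specify the orders.
Consider a vertex~$v$ with $h$ heavy edges, and let $B_1,\dots,B_{n-h}$ be its bins without a heavy edge.
Call a color \emph{free} at~$v$ if no heavy edge at~$v$ has this color.
If $c$ is not free, its \emph{home} at~$v$ is the bin of its heavy edge.
If $c$ is free, let $i$ be the number of earlier free colors with load greater than~$\frac12$ at~$v$.
The home of~$c$ is then $B_{i+1}$, and $c$ has no home if $i\ge n-h$.
In round~$c$, the order at~$v$ starts with the uncolored edges of the home and is otherwise arbitrary.
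These edges together fit into the capacity of~$v$.
Hence, $v$ cannot be the endpoint in Lemma~\ref{lem:stable}(ii) for any of them.

Suppose that an edge~$e$ stays uncolored.
As there are $2n-1$ rounds, Lemma~\ref{lem:stable}(ii) names the same endpoint~$v$ of~$e$ for a set $C$ of $n$ colors.
Each of them has load greater than $1-\frac1{2n}\ge\frac12$ at~$v$.
Their total load exceeds $n-\frac12$, so every other color has load less than~$\frac12$ at~$v$.
Thus $C$ contains all $h$ colors that are not free.
Its other $n-h$ members are exactly the free colors with load greater than~$\frac12$, and their homes are $B_1,\dots,B_{n-h}$.
Every bin at~$v$, including the bin of~$e$, is therefore the home of a color in~$C$.
This contradicts the previous paragraph.
\end{proof}

\subsection{Unit edges and edges of weight at most \texorpdfstring{$1/4$}{1/4}}
\label{subsec:quarter}

\begin{theorem}[Unit and small edges]
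\label{thm:quarter}
Let $G$ be a bipartite multigraph with $\bp(G)\le n$ and all weights in $(0,\frac14]\cup\{1\}$.
Then a proper weighted coloring of~$G$ with $2n-1$ colors can be computed in polynomial time.
\end{theorem}
\begin{proof}[Proof sketch]
The greedy skeleton guarantees occupied colors only at the owner of an edge.
We instead select each edge fractionally with value $\min\{1,2w_e\}$, and we round these values while preserving all prefix sums in the order~$\prec$ up to rounding.
Every vertex then has about two skeleton edges per unit of small weight.
We color the skeleton by Lemma~\ref{lem:slots} and insert the other edges greedily, from heaviest to lightest.
When an edge is inserted, the skeleton edges and the uncolored edges keep so much weight outside any $n$ colors that one of these colors has room.
This holds at both endpoints, so some color has room at both.
The full proof is in Appendix~\ref{app:quarter}.
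\end{proof}

\section{Future work}
We showed that twice the local bin-packing bound always suffices for weighted bipartite edge coloring.
The main remaining question is whether the last color can be saved for arbitrary weights.
By~\cite{NV,GK} and Theorem~\ref{thm:main}, the conjecture can fail for only finitely many values $n\ge3$, and any counterexample needs exactly $2n$ colors.
It would also be interesting to know whether $2\Delta_w+O(1)$ colors suffice.
Our argument does not give this, since Lemmas~\ref{lem:owner} and~\ref{lem:early} use the bins and not only the total weight.

\paragraph*{AI acknowledgment.}
The results and the text of this paper were produced by an AI model.

\appendix

\section{Proof for unit and small edges}
\label{app:quarter}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Let $k=2n-1$, and call the edges of weight at most $\frac14$ \emph{small}.

\emph{Rounding the skeleton.}
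Set $x_e=\min\{1,2w_e\}$.
We choose $F\subseteq E$ such that
\begin{equation}
\label{eq:prefix}
  \lfloor x(P)\rfloor\;\le\;|F\cap P|\;\le\;\lceil x(P)\rceil
\end{equation}
for every vertex $v$ and every prefix $P$ of $\delta(v)$ in the order~$\prec$.
The prefixes on each side of~$G$ form a laminar family, and the incidence matrix of a union of two laminar families is totally unimodular~\cite{Schrijver}.
Since $x\in[0,1]^E$ satisfies these bounds, an integral solution exists and can be found by linear programming.

The unit edges at a vertex form a prefix, so they all belong to~$F$.
A vertex with $h$ unit edges has small weight at most $n-h$, and hence at most $2n-h$ edges in~$F$.
Color $F$ by Lemma~\ref{lem:slots} with $s=k$.
A vertex has a second slot only if $h=0$ and it has exactly $2n$ edges in~$F$.
That slot then consists of a single small edge.
Thus, at every vertex, each color contains one unit edge or at most two small edges, and no load exceeds~$1$.

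\emph{Inserting the other edges.}
Process the edges of $E\setminus F$ in the order~$\prec$, and let $e$ be the current edge.
We claim that at each endpoint of~$e$, at most $n-1$ colors have load greater than $1-w_e$.
Then one of the $2n-1$ colors has room at both endpoints, and we assign it to~$e$.

Suppose that the claim fails at an endpoint~$v$ with $h$ unit edges, and let $q=n-h\ge1$.
There is a set $B$ of $q$ colors that have no unit edge at~$v$ and whose total load $L$ at~$v$ satisfies
\begin{equation}
\label{eq:full}
  L\;>\;q(1-w_e)\enspace .
\end{equation}
Let $P$ consist of $e$ and the small edges of $\delta(v)$ that precede~$e$ in~$\prec$.
Write $W=w(P)\le q$ and $p=|F\cap P|$.
Applying~\eqref{eq:prefix} to $P$ together with the unit edges gives $p>2W-1$.

\emph{Case 1: $v$ has no second slot.}
The colors in $B$ contain at most $q$ skeleton edges at~$v$.
Suppose that $j$ of them lie in~$P$.
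The remaining ones, at most $q-j$, are the only edges outside $P$ that contribute to~$L$, and each has weight at most~$w_e$.
On the other hand, $e$ and the other $p-j$ skeleton edges of~$P$ do not contribute to~$L$, and each has weight at least~$w_e$.
Therefore,
\begin{equation}
\label{eq:count}
  L\;\le\;W-(p-j+1)w_e+(q-j)w_e\;=\;W-(p+1-q)w_e \enspace .
\end{equation}
Using $p+1>2W$ and $W\le q$, we get $L<W(1-2w_e)+qw_e\le q(1-w_e)$, contradicting~\eqref{eq:full}.

\emph{Case 2: $v$ has a second slot $\{g\}$.}
Then $q=n$, and $g$ is the last of the $2n$ skeleton edges at~$v$.
If $g\prec e$, each of the $n-1$ colors outside $B$ contains an edge of the first slot, which has weight at least~$w_e$.
As $e$ is uncolored, $L\le n-nw_e$, contradicting~\eqref{eq:full}.

If $e\prec g$, let $d=2n-p\ge1$.
The count in~\eqref{eq:count} applies to all edges other than~$g$, so
\[
  L\;\le\;W-(n+1-d)w_e+w_g \enspace .
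\]
This contradicts~\eqref{eq:full} once we show that $n-W\ge(d-1)w_e+w_g$.
For $d=1$, this holds because $g\notin P$ and $w(\delta(v))\le n$.
For $d\ge2$, the inequalities $p>2W-1$ and $w_g\le w_e\le\frac14$ give
\[
  n-W\;>\;\frac{d-1}{2}\;\ge\;2(d-1)w_e\;\ge\;(d-1)w_e+w_g \enspace .
\]
This proves the claim and the theorem.
\end{proof}

\end{document}
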